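\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
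\newcommand{\cW}{\mathcal{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bp}{\mathbf{p}}

\title{Deformations of derived categories across quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a smooth complex projective surface with $p_g=0$ and $H_1(S,\ZZ)=0$ that degenerates to a surface $W$ with arbitrary quotient singularities. We prove that, after blowing up enough points, the derived categories of $S$ and of a resolution of $W$ are connected by a chain of smooth and proper families of dg-categories. In particular, every such surface obtained by smoothing a rational surface with quotient singularities has a blow-up that is noncommutatively deformation equivalent to a rational surface. This applies to the simply connected surfaces of general type of Lee--Park and Park--Park--Shin.
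\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $X$ be a smooth projective variety over $\CC$, and let $D(X)$ be its bounded derived category of coherent sheaves, regarded as a dg-category. By a {\it family} we mean a smooth and proper dg-algebra $A$ over the coordinate ring $R$ of a smooth connected affine curve. Its {\it fibers} are the categories $\Perf(A\otimes^{\mathbb L}_R\kappa(t))$, where $t$ is a closed point. Two smooth and proper dg-categories are {\it deformation equivalent}, written $\cC\sim\cC'$, if they can be joined by a finite chain in which any two neighbors are equivalent to fibers of one family.

By Orlov's representability theorem \cite{Orl97}, the dg-category $D(X)$, and hence its deformation class, depends only on the underlying triangulated category. The representability theorem has been extended to orbifolds by Kawamata \cite{Kaw04} and to smooth proper tame stacks by Peng \cite{Pen24}. It implies that $D(X)$ remembers a great deal about $X$, such as its dimension and its canonical ring. See \cite{Orl03} and \cite[Theorem 1.3]{Pen24}. It is natural to ask how much of this geometry is remembered by the deformation class.

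For surfaces there is a classical way to leave a commutative deformation class. One degenerates the surface until it acquires quotient singularities, and then resolves them. The reverse operation includes the rational blow-down of Fintushel and Stern \cite{FS97}. It can change the Kodaira dimension and the smooth structure, and Lee and Park \cite{LP07} used it to produce surfaces of general type from rational surfaces. Our main result is that, for $p_g=0$ and $H_1=0$, this operation is invisible to the deformation class of the derived category once points are blown up. We write $\Bl_kX$ for a blow-up of a surface $X$ in $k$ distinct points.

\begin{theorem}\label{1.1}
Let $\cW\to T$ be a flat projective morphism to a smooth connected curve. Suppose that one fiber $W$ is a normal surface with quotient singularities, and that another fiber $S$ is a smooth connected surface with $p_g(S)=0$ and $H_1(S,\ZZ)=0$. Let $Y$ be a resolution of $W$. Then
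$$D(\Bl_kS)\sim D(\Bl_{k'}Y)$$
for all sufficiently large $k,k'$ with $K_S^2-k=K_Y^2-k'$.
\end{theorem}

There is no restriction on the number, the type or the position of the quotient singularities. The family need not be $\QQ$-Gorenstein, and $W$ may have local-to-global obstructions to deformations. The condition on $k$ and $k'$ is necessary, because the Euler characteristic of Hochschild homology is constant in families.

The closest earlier results concern semiorthogonal components. Hacking \cite{Hac13} attached an exceptional bundle on $S$ to a Wahl singularity of $W$, and Cho and Lee \cite{CL18} used such degenerations to find phantoms on Dolgachev surfaces. Karmazyn, Kuznetsov and Shinder \cite{KKS22} decomposed $D(W)$ in the presence of an exceptional collection on $Y$ that is adherent to the exceptional curves. Kawamata \cite{Kaw21} and Tevelev and Urz\'ua \cite{TU22} deformed such decompositions along $\QQ$-Gorenstein smoothings. The idea of removing a component that absorbs the singularities, so that the rest varies in a smooth and proper family, is due to Kuznetsov and Shinder \cite{KS23}. They used it to relate Kuznetsov components of different Fano threefolds \cite{KS25}.

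Two problems have to be solved to pass from these results to Theorem \ref{1.1}. First, an adherent collection is not given to us. We show that one always exists after blowing up points. Second, and more seriously, we wish to deform the whole category. The common component is completed by one exceptional collection on $S$ and by a different one on $Y$, and these are attached in numerically different ways. We record each collection as a word in $\ZZ^2$ and prove that the two words are Hurwitz equivalent after stabilization. This fails for the words as they first appear (Example \ref{3.4}). It becomes true once both collections are enlarged by a suitable line bundle.

When $W$ is rational we obtain the following classification.

\begin{theorem}\label{1.2}
Let $S,S'$ be smooth projective surfaces with $p_g=0$ and $H_1(-,\ZZ)=0$, each of which is a smoothing of a rational surface with quotient singularities. For all sufficiently large $k$ the following hold.
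\begin{enumerate}[topsep=0pt,noitemsep,label=\normalfont(\arabic*)]
\item $D(\Bl_kS)\sim D(\Bl_{k+9-K_S^2}\PP^2)$.
\item $D(\Bl_kS)\sim D(\Bl_kS')$ if and only if $K_S^2=K_{S'}^2$. If $S$ and $S'$ are simply connected, this happens exactly when $\Bl_kS$ and $\Bl_kS'$ are homeomorphic.
\end{enumerate}
\end{theorem}

Theorem \ref{1.2} applies to the simply connected minimal surfaces of general type with $K^2=2,3,4$ constructed in \cite{LP07,PPS09a,PPS09b}. No blow-up of these surfaces is diffeomorphic to a rational surface \cite{FQ95}. Thus, on this class of surfaces, stable noncommutative deformation sees the homeomorphism type and nothing else.

We should point out what is not proved here. Our argument needs a degeneration, and we do not know whether Theorem \ref{1.2}(1) holds for every surface with $p_g=0$ and $H_1=0$. We do not determine the least possible $k$. Finally, it is conjectured that a surface with a full exceptional collection is rational, and that any variety with one is rationally connected. See \cite{LZ26} and \cite[Conjecture 1.10]{LZZ26}. We do not decide these conjectures. Theorem \ref{1.2} does show that, for the surfaces $\Bl_kS$ above, no invariant that is constant in families can exclude a full exceptional collection.

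In section \ref{2}, we show that the deformation class of a gluing with exceptional objects depends only on a word in $\ZZ^2$. Section \ref{3} contains the stable Hurwitz equivalence. We construct the exceptional collection in section \ref{4} and deform its orthogonal in section \ref{5}. Theorem \ref{1.1} is proved in section \ref{6}, and Theorem \ref{1.2} in section \ref{7}.

\subsection*{Conventions}
We work over $\CC$. Categories are pretriangulated idempotent complete dg-categories. In a semiorthogonal decomposition $\langle\cA,\cB\rangle$ we have $\RHom(\cB,\cA)=0$. We often write line bundles additively. A smooth connected projective surface with $p_g=0$ and $H_1(-,\ZZ)=0$ will be called {\it homologically rational}. Its structure sheaf is exceptional, and its Picard group is the torsion-free group $H^2(-,\ZZ)$. We write $e(\cC)$ for the Euler characteristic of the Hochschild homology of a smooth and proper category $\cC$. It is additive in semiorthogonal decompositions and constant in families, and $e(D(X))$ is the topological Euler number $e(X)$.

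\section{Changing the gluing}\label{2}

In this section, we reduce deformation equivalence to a numerical question. The numerical setup follows \cite{Kuz17,HT20}. For a smooth projective surface $X$ and $x\in K_0(X)$, set
$$r(x)=\operatorname{rank}(x),\qquad d(x)=-K_X\cdot c_1(x),\qquad \rho(x)=(r(x),d(x))\in\ZZ^2.$$
Equip $\ZZ^2$ with the form $\langle(r,d),(r',d')\rangle=rd'-r'd$. The Riemann--Roch theorem gives
\begin{equation}\label{eq2.1}
\chi(x,y)-\chi(y,x)=\langle\rho(x),\rho(y)\rangle,\qquad d(x)=\chi(x)-\chi(x\otimes\omega_X).
\end{equation}

For $v\in\ZZ^2$, let $\tau_v(z)=z-\langle v,z\rangle v$. A {\it word} is a finite sequence $w=(v_1,\dots,v_m)$ in $\ZZ^2$. Two words are {\it Hurwitz equivalent}, written $w\equiv w'$, if they are related by changing signs of entries and by the moves
$$(\dots,v,v',\dots)\longleftrightarrow(\dots,\tau_v(v'),v,\dots).$$
The product $\Pi(w)=\tau_{v_1}\cdots\tau_{v_m}\in SL_2(\ZZ)$ is invariant under these moves. We set $\bp=(0,1)$ and write $\bp^k$ for $k$ consecutive copies of $\bp$.

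\begin{definition}\label{2.1}
Let $X$ be a homologically rational surface, and let $\cB\subset D(X)$ be an admissible subcategory. An {\it extension of $\cB$ of type} $(v_1,\dots,v_m)$ is a smooth and proper category $\langle e_1,\dots,e_m,\cB\rangle$ in which the objects $e_i$ are exceptional and
$$\chi(e_i,e_j)=\langle v_i,v_j\rangle\quad(i<j),\qquad \chi(e_i,b)=\langle v_i,\rho(b)\rangle\quad(b\in\cB).$$
\end{definition}

We will use the following standard fact. A triangular dg-algebra over $R$ is smooth and proper if its diagonal entries are smooth and proper and its other entries are perfect over $R$. See \cite{LS14,Orl16}. In particular, suppose we are given a smooth and proper dg-algebra $A$ over $R$, perfect $R$-complexes $V_{ij}$ for $1\leq i<j\leq m$, and $A$-modules $U_1,\dots,U_m$ that are perfect over $R$. Then the trivial square-zero extension
\begin{equation}\label{eq2.2}
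(R^m\times A)\ltimes\Big(\bigoplus_{i<j}V_{ij}\oplus\bigoplus_iU_i\Big)
\end{equation}
is smooth and proper. We call it a {\it split extension}. Its perfect complexes decompose as $\langle e_1,\dots,e_m,\Perf(A)\rangle$, with $\RHom(e_i,e_j)=V_{ij}$ and $\RHom(e_i,A)=U_i$.

\begin{proposition}\label{2.2}
Let $\cB\subset D(X)$ be as in Definition \ref{2.1}.
\begin{enumerate}[topsep=0pt,noitemsep,label=\normalfont(\arabic*)]
\item Extensions of $\cB$ of any given type $w$ exist, and they are all deformation equivalent. We denote their deformation class by $[w,\cB]$.
\item If $w\equiv w'$, then $[w,\cB]=[w',\cB]$.
\item If $D(X)=\langle e_1,\dots,e_m,\cB\rangle$ with the $e_i$ exceptional, then $D(\Bl_kX)$ belongs to $[(\bp^k,\rho(e_1),\dots,\rho(e_m)),\cB]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ be a classical generator of $\cB$, and let $A=\RHom(B,B)$. By \eqref{eq2.1}, the functions $r$ and $d$ are the Euler characteristics of the exact functors
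\begin{equation}\label{eq2.3}
b\longmapsto b\otimes^{\mathbb L}\kappa(x),\qquad b\longmapsto R\Gamma(b)\oplus R\Gamma(b\otimes\omega_X)[1],
\end{equation}
where $x\in X$ is a closed point. Taking for the $U_i$ suitable sums of shifts of their values on $B$, we get split extensions of every type.

Now let $\cC$ be any extension of type $w$. The dg-algebra of endomorphisms of $e_1\oplus\dots\oplus e_m\oplus B$ is quasi-isomorphic to its triangular subalgebra $(\CC^m\times A)\oplus J$, where $J$ is the sum of the complexes of morphisms from an earlier summand to a later one. Multiply the product $J\otimes J\to J$ by a parameter $t$, and leave the other products unchanged. This gives a family over $\mathbb A^1$. Its fiber at $1$ is $\cC$, and its fiber at $0$ is a split extension of type $w$. So it suffices to compare split extensions.

The data $V_{ij}$ and $U_i$ in \eqref{eq2.2} can be varied independently. Write $U_i=\RHom(M_i,B)$ with $M_i\in\cB$. Consider objects of $\cB$ modulo the equivalence relation generated by being fibers of a perfect $A\otimes R$-module, for a curve $\operatorname{Spec}R$ as above. They form a monoid under direct sum. Given a triangle $M'\to M\to M''$, scaling the connecting map shows that $M$ is equivalent to $M'\oplus M''$. In particular $M\oplus M[1]$ is equivalent to $0$, so the monoid is a quotient group of $K_0(\cB)$.

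Suppose that $y\in K_0(\cB)$ satisfies $\chi(y,b)=0$ for all $b\in\cB$. Since $\chi(y,-)$ also vanishes on $\cB^\perp$, the class $y$ is numerically trivial on $X$. As $\Pic(X)=H^2(X,\ZZ)$ is torsion-free, $y$ is the class of a zero-cycle of degree zero. Any two points of $X$ lie on a smooth connected curve, so the projections of their skyscraper sheaves to $\cB$ are equivalent. Hence $y$ vanishes in our quotient group. It follows that each $M_i$ is determined up to equivalence by $w$. The same argument in $\Perf(\CC)$ applies to the $V_{ij}$. This proves (1).

For (2), extend $\rho$ to $K_0(\cC)$ by $\rho(e_i)=v_i$. The first identity in \eqref{eq2.1} then holds on $K_0(\cC)$. Therefore any full exceptional collection $e'_1,\dots,e'_m$ of $\langle e_1,\dots,e_m\rangle$ exhibits $\cC$ as an extension of type $(\rho(e_1'),\dots,\rho(e_m'))$. Shifts and mutations act on this word by sign changes and Hurwitz moves.

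Statement (3) follows from \eqref{eq2.1} and the blow-up formula. Indeed, pullback preserves $\rho$, and $\rho(\cO_C(-1))=\bp$ for a $(-1)$-curve $C$.
\end{proof}

We also need the product $\Pi$ for spaces that have no exceptional basis. Let $V$ be a finite dimensional $\QQ$-vector space with a nondegenerate bilinear form $\chi$ and a linear map $\rho\colon V\to\QQ^2$ satisfying the first identity in \eqref{eq2.1}. Define $\rho^*\colon\QQ^2\to V$ by $\chi(x,\rho^*z)=\langle\rho(x),z\rangle$, and set $\Pi(V)=1-\rho\rho^*$.

\begin{lemma}\label{2.3}
If $V=V_1\oplus V_2$ with $\chi(V_2,V_1)=0$, then $\chi$ is nondegenerate on $V_1$ and $V_2$, and $\Pi(V)=\Pi(V_1)\Pi(V_2)$. In particular, if $V$ is spanned by the classes of an exceptional collection $e_1,\dots,e_m$, then $\Pi(V)=\Pi(\rho(e_1),\dots,\rho(e_m))$.
\end{lemma}

\begin{proof}
The Gram matrix is block triangular, which gives the nondegeneracy. Write $\rho^*z=y_1+y_2$ with $y_i\in V_i$. Pairing with $V_2$ shows that $z-\rho(y_2)=\Pi(V_2)z$. For $x\in V_1$ we have $\chi(x,y_2)=\langle\rho(x),\rho(y_2)\rangle$, so $\chi(x,y_1)=\langle\rho(x),z-\rho(y_2)\rangle$. Thus $z-\rho(y_2)-\rho(y_1)=\Pi(V_1)\Pi(V_2)z$. Finally, $\Pi(\QQ e)=\tau_{\rho(e)}$ when $\chi(e,e)=1$.
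\end{proof}

\section{Stable Hurwitz equivalence}\label{3}

In this section, we compare words after adding copies of $\bp$. Stable classification results for Lefschetz fibrations, such as \cite{Aur05}, allow the addition of a whole factorization of the identity. We may only add the single letter $\bp$, since this is what a blow-up provides.

We call the first coordinate of a vector its {\it rank}, and we set $\lambda_e=(1,e)$. A nonempty word in the letters $\lambda_e$ is a {\it rank one word}. We have $\tau_\bp(r,d)=(r,d+r)$, and for any word $w$ the Hurwitz moves give
\begin{equation}\label{eq3.1}
(\bp,w)\equiv(\tau_\bp w,\bp),\qquad(\lambda_e,\bp)\equiv(\lambda_{e-1},\lambda_e).
\end{equation}
Write $w\approx w'$ if $(w,\bp^k)\equiv(w',\bp^k)$ for some, and hence for all sufficiently large, $k$. Applying $\tau_\bp$ to all entries preserves Hurwitz equivalence. So \eqref{eq3.1} shows that $w\approx w'$ if and only if $(\bp^k,w)\equiv(\bp^k,w')$ for large $k$. It also shows that $w\approx w'$ implies $(u,w,u')\approx(u,w',u')$ for all words $u,u'$.

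We attach to a rank one word $w=(\lambda_{e_1},\dots,\lambda_{e_m})$ the {\it rays}
$$u_0=\bp,\qquad u_i=g_i(\bp),\qquad\text{where } g_i=\Pi(\lambda_{e_1},\dots,\lambda_{e_i}).$$
This is a version of the toric construction of Hille and Perling \cite{HP11}. Since $\tau_{\lambda_e}^{\pm1}(\bp)=\bp\mp\lambda_e$, we have
\begin{equation}\label{eq3.2}
\begin{gathered}
\langle u_{i-1},u_i\rangle=1,\qquad u_{i-1}-u_i=g_{i-1}(\lambda_{e_i}),\\
u_{i-1}+u_{i+1}=(2+e_i-e_{i+1})u_i,
\end{gathered}
\end{equation}
with $g_0=1$. The second formula shows that the rays determine the word.

\begin{lemma}\label{3.1}
If two rank one words $w,w'$ have the same length and $\Pi(w)=\Pi(w')$, then $w\approx w'$.
\end{lemma}

\begin{proof}
By \eqref{eq3.1}, for each $i$ we have
$$(w,\bp)\equiv(\lambda_{e_1},\dots,\lambda_{e_{i-1}},\lambda_{e_i-1},\lambda_{e_i},\lambda_{e_{i+1}-1},\dots,\lambda_{e_m-1}).$$
The partial products of the right hand side are $g_1,\dots,g_{i-1}$, then $g_{i-1}\tau_{\lambda_{e_i-1}}$, and then $g_i\tau_\bp,\dots,g_m\tau_\bp$. So its rays are those of $w$, with $u_{i-1}+u_i$ inserted between $u_{i-1}$ and $u_i$.

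The rays of $w$ and of $w'$ start at $\bp$, turn counterclockwise, and end at $\Pi(w)\bp$. We claim that they turn through the same total angle. The preimage of $SL_2(\ZZ)$ in the universal cover of $SL_2(\mathbb R)$ is the braid group $B_3$, and it acts on the universal cover of $\mathbb R^2\setminus\{0\}$. For primitive $v$, the lift of $\tau_v$ that has fixed points turns every vector counterclockwise by an angle in $[0,\pi)$. Hence the total angle of $w$ is the displacement of $\bp$ under the product of these lifts. The lifts are all conjugate, and the kernel of $B_3\to SL_2(\ZZ)$ injects into the abelianization $\ZZ$ of $B_3$. So the product of the lifts is determined by $\Pi(w)$ and the length of $w$. This proves the claim.

We now have two unimodular subdivisions of one sector in the universal cover of $\mathbb R^2\setminus\{0\}$. As for smooth toric surfaces, they have a common refinement that is reached from each of them by repeatedly inserting sums of adjacent rays. The number $k$ of insertions is the same on both sides because the lengths agree. Thus $(w,\bp^k)\equiv(w',\bp^k)$.
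\end{proof}

The next lemma is a Euclidean algorithm. It lowers the rank of a letter at the cost of copies of $\bp$.

\begin{lemma}\label{3.2}
Let $v$ be a primitive vector of rank $n\geq1$, and suppose that $\langle v,\lambda_e\rangle>n$. Then $(v,\lambda_e,\bp^k)$ is Hurwitz equivalent to a rank one word for some $k\geq0$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n\geq2$. By \eqref{eq3.1}, a copy of $\bp$ can be moved to the left past letters of rank one without changing their ranks. It can then be used to replace $(v,\lambda_e)$ by $(v,\lambda_{e-1},\lambda_e)$. This lowers the pairing of $v$ with its right neighbor by $n$. That pairing is prime to $n$ and initially exceeds $n$. After at least one step, we therefore reach a word $(v,\lambda_f,\lambda_{f+1},\dots)$ in which all letters but $v$ have rank one and
$$0<\delta<n,\qquad\text{where }\delta=\langle v,\lambda_f\rangle.$$
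Now $(v,\lambda_f)\equiv(\lambda_f,v')$ with $v'=v-\delta\lambda_f$. The vector $v'$ is primitive of rank $n'=n-\delta$, and $\langle v',\lambda_{f+1}\rangle=\delta+n'>n'$. We conclude by applying the induction hypothesis to $(v',\lambda_{f+1})$, moving further copies of $\bp$ into place as before.
\end{proof}

\begin{proposition}\label{3.3}
Let $\alpha$ be a rank one word of length $\ell+1$. Let $v$ be a primitive vector of rank $n\geq 1$ such that $\Pi(\alpha)=\tau_\bp^\ell\tau_v$. If $\langle v,\lambda_e\rangle>n$, then for all words $u,u'$ we have
$$(u,\bp^\ell,v,u',\lambda_e)\approx(u,\alpha,u',\lambda_e).$$
\end{proposition}

\begin{proof}
Since $(u',\lambda_e)\equiv(\lambda_e,\tau_{\lambda_e}^{-1}u')$, we may assume that $u$ and $u'$ are empty. By Lemma \ref{3.2} and \eqref{eq3.1}, there is a $k$ for which $(\bp^\ell,v,\lambda_e,\bp^k)$ and $(\alpha,\lambda_e,\bp^k)$ are both Hurwitz equivalent to rank one words. These have the same length and the same product, so Lemma \ref{3.1} applies.
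\end{proof}

\begin{example}\label{3.4}
The singularity $\frac14(1,1)$ will give $\alpha=(\lambda_0,\lambda_{-2})$ and $v=(2,-3)$. Both $\Pi(\alpha)$ and $\tau_\bp\tau_v$ send $(r,d)$ to $(-5r-4d,4r+3d)$. However, $(\bp,v)\not\approx\alpha$, because Hurwitz moves preserve the property that all letters have even rank. So the letter $\lambda_e$ cannot be omitted from Proposition \ref{3.3}.
\end{example}

\section{Producing an exceptional collection}\label{4}

Recall that a {\it Wahl singularity} is a cyclic quotient singularity $\frac1{n^2}(1,nc-1)$, where $0<c<n$ are coprime. Its minimal resolution contains a chain of smooth rational curves $E_1,\dots,E_\ell$ with $E_j^2=-b_j\leq-2$, where $n^2/(nc-1)=[b_1,\dots,b_\ell]$ as a Hirzebruch--Jung continued fraction. The discrepancy divisor has self-intersection $-\ell$. The link has $H_1=\ZZ/n^2$, and the Milnor fiber of a $\QQ$-Gorenstein smoothing is a rational homology ball with $H_1=\ZZ/n$. See \cite{KSB88,Hac13}.

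In this section and the next, $\cW\to T$ is a projective $\QQ$-Gorenstein smoothing of a surface $W=\cW_0$ with $s\geq1$ Wahl singularities, and the other fibers are homologically rational. Let $\pi\colon Y\to W$ be the minimal resolution. We denote its chains by $E_{i,1},\dots,E_{i,\ell_i}$ for $1\leq i\leq s$, and we set $\ell=\sum\ell_i$.

\begin{lemma}[cf.\ {\cite{Hac13}}]\label{4.1}
The surface $Y$ is homologically rational, and it carries line bundles with any prescribed degrees on the curves $E_{i,j}$.
\end{lemma}

\begin{proof}
Let $W^\circ$ be the smooth locus of $W$. A nearby fiber is the union of the Milnor fibers and a space homotopy equivalent to $W^\circ$. Its first homology vanishes, so the Mayer--Vietoris sequence gives a surjection
$$\bigoplus_i\ZZ/n_i^2\longrightarrow H_1(W^\circ,\ZZ)\oplus\bigoplus_i\ZZ/n_i.$$
Counting dimensions modulo each prime shows that $H_1(W^\circ,\ZZ)=0$. Hence $H_1(Y,\ZZ)=0$. Since $\chi(\cO_Y)=\chi(\cO_W)=1$, we also have $p_g(Y)=0$. Let $E$ be the union of the chains. The cokernel of $\Pic(Y)=H^2(Y,\ZZ)\to H^2(E,\ZZ)$ embeds in $H^3_c(W^\circ,\ZZ)=H_1(W^\circ,\ZZ)=0$.
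\end{proof}

We call a line bundle $L_{i,0}$ on $Y$ {\it adapted to the $i$-th chain} if
$$L_{i,0}\cdot E_{h,j}=
\begin{cases}
0&h<i,\\
K_Y\cdot E_{i,1}+1&(h,j)=(i,1),\\
K_Y\cdot E_{h,j}&\text{otherwise.}
\end{cases}$$
All these degrees are nonnegative. We then define the {\it $i$-th block} to consist of
$$L_{i,j}=L_{i,0}+E_{i,1}+\dots+E_{i,j},\qquad 0\leq j\leq\ell_i.$$
This is an adherent collection in the sense of \cite{KKS22}. The degree of $L_{i,j}$ on $E_{i,j'}$ is $0$ for $j'<j$, is $-1$ for $j'=j$, and is nonnegative for $j'>j$. In particular we have exact sequences
\begin{equation}\label{eq4.1}
0\longrightarrow L_{i,j-1}\longrightarrow L_{i,j}\longrightarrow\cO_{E_{i,j}}(-1)\longrightarrow0.
\end{equation}
Each block is exceptional, since $\cO_Y(-Z)$ is acyclic for a connected subchain $Z$. For a smooth rational curve $E$ and a line bundle $N$, we have $\RHom(N,\cO_E(-1))=0$ if $N\cdot E=0$, and $\RHom(\cO_E(-1),N)=0$ if $N\cdot E=K_Y\cdot E$. So \eqref{eq4.1} gives
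\begin{equation}\label{eq4.2}
\RHom(L_{h,j},L_{i,j'})\simeq\RHom(L_{h,0},L_{i,0})\qquad\text{for }h>i.
\end{equation}

We now blow up points to make different blocks semiorthogonal. The way we twist by exceptional divisors is modeled on the augmentations of \cite{HP11}.

\begin{proposition}\label{4.2}
Let $\gamma$ be an integer. After blowing up finitely many distinct smooth points of $W$, there exist adapted line bundles $L_{1,0},\dots,L_{s,0}$ and a line bundle $L$ on $Y$ with the following properties.
\begin{enumerate}[topsep=0pt,noitemsep,label=\normalfont(\arabic*)]
\item The $L_{i,j}$ in lexicographic order, followed by $L$, form an exceptional collection.
\item All the groups $\Ext^2(L_{i,j},L_{h,j'})$ vanish.
\item $L$ has degree zero on every $E_{i,j}$, and $d(L)-d(L_{i,0})>\gamma$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
At every stage, let $f$ be the morphism from the current surface $Y$ to the original $W$, and let $H$ be the pullback of an ample line bundle on $W$. The singularities of $W$ are rational, so $R^1f_*N=0$ for every $f$-nef line bundle $N$ \cite[Theorem 12.1]{Lip69}. For such an $N$, the higher cohomology of $N+mH$ vanishes when $m\gg0$.

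We use two facts about a blow-up with exceptional curves $C_\beta$. Adding distinct curves $C_\beta$ to the pullback of a line bundle does not change its cohomology. If a line bundle has $h^0=h$ and no higher cohomology, then subtracting the curves over $h$ general points makes it acyclic.

We start with any $L_{1,0}$ provided by Lemma \ref{4.1}. Suppose that the adapted bundles $M_i=L_{i,0}$ for $i\leq q<s$ form an exceptional collection, and that
\begin{equation}\label{eq4.3}
H\cdot(M_{i+1}-M_i)>\max(0,H\cdot K_Y)\qquad\text{for }i<q.
\end{equation}
Choose $N$ adapted to the chain $q+1$ and of large degree on the $(-1)$-curves contracted by $f$. The degrees listed above show that $K_Y+N-L_{i,\ell_i}$ is $f$-nef for $i\leq q$. Replace $N$ by $N+mH$ with $m\gg0$. By \eqref{eq4.2} and Serre duality, $K_Y+N-M_i$ has no higher cohomology. Let $h_i$ be its number of sections. The difference $h_i-h_{i+1}$ is $mH\cdot(M_{i+1}-M_i)$ plus a constant, so $h_1\geq\dots\geq h_q$. Blow up $h_1$ general points and set
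$$M_i'=M_i+\sum_{\beta\leq h_i}C_\beta\quad(i\leq q),\qquad M'_{q+1}=N-\sum_{\beta\leq h_1}C_\beta.$$
For $i<j\leq q$, the bundle $M_i'-M_j'$ is acyclic by the first fact. The Serre dual of $M_i'-M'_{q+1}$ is the pullback of $K_Y+N-M_i$ minus $\sum_{\beta\leq h_i}C_\beta$, which is acyclic by the second fact. The new bundles are adapted, and \eqref{eq4.3} holds for them since $m$ is large. By induction we may take $q=s$.

To construct $L$, choose $N$ of degree zero on the chains and so negative on the contracted $(-1)$-curves that every $M_i-N$ is $f$-nef. Replace $N$ by $N-mH$ with $m\gg0$. Then $M_i-N$ has no higher cohomology, and the numbers $h_i=h^0(M_i-N)$ satisfy $h_1\leq\dots\leq h_s$. Blow up $h_s$ general points and set
$$L_{i,0}=M_i+\sum_{h_i<\beta\leq h_s}C_\beta,\qquad L=N+\sum_{\beta\leq h_s}C_\beta.$$
The two facts show that $L_{1,0},\dots,L_{s,0},L$ is exceptional, and (1) follows from \eqref{eq4.1} and \eqref{eq4.2}. We have
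$$d(L)-d(L_{i,0})=d(N)-d(M_i)+h_i.$$
Here $d(N)$ is linear in $m$ while $h_i$ grows quadratically, which gives (3).

For (2), we may assume that $(i,j)\leq(h,j')$. The group is dual to $H^0(K_Y+L_{i,j}-L_{h,j'})$. If $i=h$, this is a subspace of $H^0(K_Y)=0$. If $i<h$, it vanishes because $H$ is nef and the bundle has negative $H$-degree by \eqref{eq4.3}.
\end{proof}

After an \'etale base change, the points in Proposition \ref{4.2} lie on disjoint sections of $\cW\to T$. We blow up these sections and keep the notation $\cW$, $W$, $Y$. We write
$$\alpha_i=(\rho(L_{i,0}),\dots,\rho(L_{i,\ell_i}))$$
for the rank one word of the $i$-th block.

\section{Deforming the orthogonal}\label{5}

In this section, we extend the orthogonal of our collection to a smooth and proper family. We freely replace $T$ by a connected affine \'etale neighborhood of $0$. Closely related statements appear in \cite{Kaw21,TU22,KS23}. Since our hypotheses are different, we give full proofs.

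\begin{proposition}\label{5.1}
There exist admissible subcategories $\cB_0\subset D(Y)$ and $\cB_t\subset D(\cW_t)$ for $t\neq0$ with the following properties.
\begin{enumerate}[topsep=0pt,noitemsep,label=\normalfont(\arabic*)]
\item $D(Y)=\langle L_{1,0},\dots,L_{s,\ell_s},L,\cB_0\rangle$.
\item $[w,\cB_t]=[w,\cB_0]$ for every word $w$.
\item $D(\cW_t)=\langle F_1,\dots,F_s,\cL_t,\cB_t\rangle$, where the $F_i$ are exceptional, $\cL_t$ is a line bundle with $\rho(\cL_t)=\rho(L)$, and for all $i$
\begin{equation}\label{eq5.1}
\Pi(\alpha_i,\dots,\alpha_s)=\tau_\bp^{\ell_i+\dots+\ell_s}\,\Pi(\rho(F_i),\dots,\rho(F_s)).
\end{equation}
\end{enumerate}
\end{proposition}

We use one result from \cite[Section 2]{KKS22}. The functor $L\pi^*$ identifies $\Perf(W)$ with the category of objects $b\in D(Y)$ such that $\RHom(b,\cO_{E_{i,j}}(-1))=0$ for all $i,j$.

By \eqref{eq4.1}, the object $Q_i=R\pi_*L_{i,j}$ does not depend on $j$. It is a sheaf because $L_{i,0}$ is $\pi$-nef. We first cover it by a vector bundle, using universal extensions as in \cite{HP19}.

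\begin{lemma}\label{5.2}
For each $i$ there is a vector bundle $P_i$ on $W$ with a surjection $P_i\to Q_i$ whose kernel is an iterated extension of sheaves $Q_h$ with $h\geq i$. The complex $\RHom(P_i,Q_h)$ is zero for $h<i$, is $\CC$ for $h=i$, and is concentrated in degree zero for $h>i$.
\end{lemma}

\begin{proof}
List the $L_{h,j}$ in order as $N_1,\dots,N_m$, and let $N_p=L_{i,0}$. Set $P^{(p)}=N_p$. For $q>p$, define $P^{(q)}$ by the universal extension
$$0\longrightarrow N_q\otimes\Ext^1(P^{(q-1)},N_q)^\vee\longrightarrow P^{(q)}\longrightarrow P^{(q-1)}\longrightarrow0,$$
and let $P=P^{(m)}$. By Proposition \ref{4.2}(1) and (2), the complex $\RHom(P,N_q)$ is zero for $q<p$, is $\CC$ for $q=p$, and is $\Hom(P^{(q-1)},N_q)$ for $q>p$.

Let $E$ be a curve in one of the chains, and let $N_q=N_{q-1}+E$ be the corresponding step. Note that $q\neq p$. If $q>p$, then $P^{(q-1)}|_E$ is filtered by line bundles of nonnegative degree, so $\Hom(P^{(q-1)},\cO_E(-1))=0$. Hence $\RHom(P,N_{q-1})\to\RHom(P,N_q)$ is an isomorphism. This also holds if $q<p$, since both sides vanish. Therefore $\RHom(P,\cO_E(-1))=0$ for all $E$. It follows that $P$ is the pullback of the perfect complex $P_i=R\pi_*P$, which must be a vector bundle. The assertions follow by pushing forward the filtration of $P$ and by adjunction.
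\end{proof}

Lemma \ref{5.2} gives $\Ext^{>0}(P_i,P_h)=0$. So we may assume that the $P_i$ extend to vector bundles $\cP_i$ on $\cW$, with no higher Ext groups between them on any fiber. Likewise $L$ descends to $W$ and extends to a line bundle $\cL$. A subscript $t$ denotes derived restriction to $\cW_t$. For perfect complexes on $\cW$, the Euler pairings and the vectors $\rho$ are the same on $\cW_t$ as on $Y$. For the function $d$, this follows from \eqref{eq2.1}, because $\omega_{\cW/T}$ is flat over $T$ and commutes with base change, and $R\pi_*\omega_Y=\omega_W$.

\begin{lemma}\label{5.3}
Let $G$ be a perfect complex on $\cW$, and let $1\leq i\leq s+1$. After shrinking $T$, there is a triangle $G'\to G\to G''$ such that $G''$ is an iterated extension of shifts of the $\cP_h$ with $h\geq i$, and
$$\RHom(G_0',Q_h)=0,\qquad\RHom(G',\cP_h)=0\qquad\text{for }h\geq i.$$
\end{lemma}

\begin{proof}
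The second vanishing follows from the first by Lemma \ref{5.2} and Nakayama's lemma. We prove the first by descending induction on $i$, the case $i=s+1$ being empty. For fixed $i$, we use induction on the total dimension of $\Ext^*(G_0,Q_i)$.

Modifying $G$ by the $\cP_h$ with $h>i$ does not change this dimension. So we may assume that $\RHom(G_0,Q_h)=0$ for $h>i$. If $\Ext^*(G_0,Q_i)\neq0$, let $c$ be its top degree. Then $\RHom(G_0,-)$, applied to $P_i$ or to the kernel of $P_i\to Q_i$, has no cohomology above degree $c$. Hence, after shrinking $T$, both maps
$$\Ext^c(G,\cP_i)\longrightarrow\Ext^c(G_0,P_i)\longrightarrow\Ext^c(G_0,Q_i)$$
are surjective. Choose a morphism $G\to\cP_i[c]$ with nonzero image. Since $\RHom(P_i,Q_i)=\CC$, replacing $G$ by the fiber of this morphism lowers the dimension by one.
\end{proof}

Embed $\cW$ in $\PP^\nu_T$. The bundle $G=\bigoplus_{q=0}^\nu\cO(-q)$ classically generates the perfect complexes on $\cW$ and on every fiber. Applying Lemma \ref{5.3} to $G$ shows that
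$$\cA_i=\thick(\cP_i,\dots,\cP_s)$$
is the first component of a semiorthogonal decomposition of $\Perf(\cW)$. The same holds for the corresponding subcategory $\cA_{i,t}$ on each fiber. Take $i=1$. We may assume that $\RHom(\cL,\cA_1)=0$, since this holds on the central fiber. Let $B$ be the fiber of the coevaluation map $G'\to\RHom(G',\cL)^\vee\otimes\cL$, where the dual and the tensor product are taken over $T$. Then
\begin{equation}\label{eq5.2}
\Perf(\cW)=\langle\cA_1,\thick(\cL),\thick(B)\rangle,
\end{equation}
and we have the analogous decomposition on every fiber. We set $\cB_t=\thick(B_t)$.

\begin{proof}[Proof of Proposition \ref{5.1}(1)]
The category $\cB_0$ is left orthogonal to the $Q_h$ and to $\cL_0$. Conversely, a perfect complex with this property is left orthogonal to the $P_h$, so it lies in $\cB_0$. An object of $D(Y)$ that is left orthogonal to all the $L_{i,j}$ is the pullback of a perfect complex, by \eqref{eq4.1}. Thus $L\pi^*$ identifies $\cB_0$ with the left orthogonal of our collection.
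\end{proof}

\begin{lemma}\label{5.4}
After shrinking $T$, the dg-algebra $A=\RHom(B,B)$ is smooth and proper over $T$.
\end{lemma}

\begin{proof}
Properness is clear. For smoothness, we first replace $T$ by the spectrum of its local ring at $0$. The functor $\pr=\RHom(B,-)\otimes_A^{\mathbb L}B$ on $D_{qc}(\cW)$ preserves perfect complexes by \eqref{eq5.2}. Its kernel is
$$K=(\mathrm{id}\boxtimes\pr)(\cO_\Delta)=B^\vee\boxtimes_A^{\mathbb L}B\in D_{qc}(\cW\times_T\cW).$$
The derived category of $A$-bimodules is the localizing subcategory generated by $B^\vee\boxtimes B$, and $K$ corresponds to the diagonal bimodule. So it suffices to prove that $K$ is perfect.

By Beilinson's resolution, every $\cO(-q)$ with $q\geq0$ is quasi-isomorphic to a complex in degrees $[0,\nu]$ whose terms are sums of $\cO(-\nu),\dots,\cO$. Hence there is a $c$ such that $\pr(\cO(-q))\in D^{\leq c}$ for all $q\geq0$. Choose a left resolution of $\cO_\Delta$ by finite sums of bundles $\cO(-q)\boxtimes\cO(-q)$. Applying $\mathrm{id}\boxtimes\pr$ to its brutal truncations gives perfect complexes $K_j\to K$ whose cones lie in $D^{<c-j}$. Thus $K$ is pseudo-coherent.

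The category $\cB_0$ is admissible in $D(Y)$, so it is smooth. Therefore the restriction of $K$ to $W\times W$ is perfect. It follows that the stalks of $K$ at points of $W\times W$ are perfect, with Tor-amplitude in a fixed interval. Every point of $\cW\times_T\cW$ specializes to such a point, so $K$ is perfect.

Finally, the perfect bimodule that we have found over the local ring extends, together with its map to $A$, over a neighborhood of $0$. The cone of this map is perfect over the base and vanishes over the local ring. So it vanishes on a smaller neighborhood.
\end{proof}

\begin{proof}[Proof of Proposition \ref{5.1}(2)]
We may choose a section $\sigma$ of $\cW\to T$ through the smooth locus of $W$. The $A$-modules $L\sigma^*B$ and $R\Gamma(B)\oplus R\Gamma(B\otimes\omega_{\cW/T})[1]$ are perfect over $T$. On each $\cB_t$, including $\cB_0\subset D(Y)$, they induce the functors \eqref{eq2.3}. Using sums of their shifts in \eqref{eq2.2}, we get a family whose fiber at each $t$ is an extension of $\cB_t$ of type $w$.
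\end{proof}

\begin{proof}[Proof of Proposition \ref{5.1}(3)]
We begin on $Y$. Inside $K_0(Y)_\QQ$, let $Z_i$ be the span of the $\cO_{E_{h,j}}(-1)$ with $h\geq i$, and let $V_i$ be the span of the $\pi^*P_h$ with $h\geq i$. By \eqref{eq4.1} and the construction of the $P_h$, these classes together form a basis for the span of the blocks $i,\dots,s$. Moreover $\chi(V_i,Z_i)=0$. By Lemma \ref{2.3}, the Euler form is nondegenerate on $V_i$, and
$$\Pi(\alpha_i,\dots,\alpha_s)=\Pi(Z_i)\Pi(V_i).$$
Identify $Z_i$ with a space of divisors by $c_1$, so that $\chi$ is minus the intersection form. Let $\Delta_i$ be the part of $K_Y-\pi^*K_W$ on the chains $i,\dots,s$. Then $\rho^*(r,d)=-r\Delta_i$, and so $\rho\rho^*(r,d)=(0,r\Delta_i^2)$. Since $\Delta_i^2=-(\ell_i+\dots+\ell_s)$, we obtain
\begin{equation}\label{eq5.3}
\Pi(\alpha_i,\dots,\alpha_s)=\tau_\bp^{\ell_i+\dots+\ell_s}\,\Pi(V_i).
\end{equation}

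Now let $t\neq0$. We have $\cA_{i,t}\simeq\Perf(\Lambda_i)$ for the finite dimensional algebra $\Lambda_i=\End(\bigoplus_{h\geq i}\cP_{h,t})$. This category is admissible in $D(\cW_t)$, so $\Lambda_i$ has finite global dimension. Hence $e(\cA_{i,t})$ is the number of its simple modules \cite{Kel98}. The Milnor fibers are rational homology balls, so $e(\cW_t)=e(Y)-\ell$. By Lemma \ref{5.4} and part (1), we have $e(\cB_t)=e(\cB_0)=e(Y)-\ell-s-1$. It follows that $\Lambda_1$ has exactly $s$ simple modules.

Each inclusion $\cA_{i+1,t}\subset\cA_{i,t}$ is strict, where $\cA_{s+1,t}=0$. Indeed, apply Lemma \ref{5.3} to $\cP_i$ with the index $i+1$. The resulting object $G'_t\in\cA_{i,t}$ is left orthogonal to $\cA_{i+1,t}$. Its class is $[\cP_{i,t}]$ plus a combination of the $[\cP_{h,t}]$ with $h>i$. This is nonzero because the Euler form on $V_i$ is nondegenerate. Therefore $\Lambda_i$ has exactly one indecomposable projective module $P$ that does not lie in $\cA_{i+1,t}$. Let $F_i$ be its simple quotient. The right orthogonal of $\cA_{i+1,t}$ in $\cA_{i,t}$ consists of the complexes whose cohomology has $F_i$ as its only composition factor. Thus
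$$\cA_{i,t}=\langle\thick(F_i),\cA_{i+1,t}\rangle.$$

We claim that $F_i$ is exceptional. Let $M$ be the component of $P$ in $\thick(F_i)$. It is the cone of a map from a derived tensor product of modules to $P$, so it lies in $D^{\leq0}(\Lambda_i)$. Also $\RHom(M,F_i)=\RHom(P,F_i)=\CC$. Let $-q\leq0$ be the lowest degree in which $M$ has cohomology, and let $p\geq0$ be the largest integer with $\Ext^p(F_i,F_i)\neq0$. A simple submodule of $H^{-q}(M)$ gives a map $F_i[q]\to M$ whose cone is built from the $F_i[j]$ with $j\leq q$. Consequently $\Ext^{p+q}(M,F_i)$ surjects onto $\Ext^p(F_i,F_i)$. So $p+q=0$, and $p=0$ as claimed.

With \eqref{eq5.2}, this gives the decomposition of $D(\cW_t)$. The classes of $\cP_{i,t},\dots,\cP_{s,t}$ are independent, so they have the same rational span as those of $F_i,\dots,F_s$. This span is isomorphic to $V_i$, compatibly with $\chi$ and $\rho$. Hence \eqref{eq5.1} follows from \eqref{eq5.3} and Lemma \ref{2.3}.
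\end{proof}

\section{Proof of Theorem \ref{1.1}}\label{6}

We first check the hypotheses of Proposition \ref{3.3} for the words $\alpha_i$.

\begin{lemma}\label{6.1}
Let the $i$-th singularity be $\frac1{n^2}(1,nc-1)$. There is an integer $\kappa_i$, depending only on its chain, with the following property. If $v\in\ZZ^2$ satisfies $\Pi(\alpha_i)=\tau_\bp^{\ell_i}\tau_v$, then $v$ is primitive and
$$\pm v=\big(n,\;n\,d(L_{i,0})+\kappa_i\big).$$
\end{lemma}

\begin{proof}
Let $u_0,\dots,u_{\ell_i+1}$ be the rays of $\alpha_i$. We have $d(L_{i,j})-d(L_{i,j-1})=2-b_j$, so \eqref{eq3.2} gives $u_{j-1}+u_{j+1}=b_ju_j$. The continued fraction then yields $u_{\ell_i+1}=n^2u_1-(nc-1)u_0$. In particular,
$$\langle u_0,u_{\ell_i+1}\rangle=n^2,\qquad u_0-u_{\ell_i+1}=n(cu_0-nu_1).$$
Choose the sign of $v$ so that its rank $r$ is nonnegative. By assumption,
$$u_{\ell_i+1}=\tau_\bp^{\ell_i}\tau_v(\bp)=u_0-r\,\tau_\bp^{\ell_i}(v),$$
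so $\langle u_0,u_{\ell_i+1}\rangle=r^2$. Therefore $r=n$ and $\tau_\bp^{\ell_i}(v)=cu_0-nu_1$, which is primitive. Since $u_1=\bp-\rho(L_{i,0})$, the formula holds with $\kappa_i=c-n-n\ell_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
A smooth projective family of surfaces induces a family of derived categories. Any $k$-fold iterated blow-up of a surface deforms to a blow-up in $k$ distinct points. So we may replace $S$ by any other smooth fiber, and we may replace $Y$ by any smooth projective surface birational to it.

We first reduce to the situation of section \ref{4}. By Koll\'ar and Shepherd-Barron \cite[Section 3]{KSB88} and Behnke and Christophersen \cite{BC94}, after a finite base change there is a proper modification of $\cW$ over the singular points of $W$ that is a $\QQ$-Gorenstein smoothing of a partial resolution $W'\to W$ with at most Wahl singularities. The modification is an algebraic space by \cite{Art70}. The surface $W'$ is projective, and the proof of Lemma \ref{4.1} gives $H^2(\cO_{W'})=0$. So an ample line bundle on $W'$ extends, and the new family is projective \'etale locally on the base. We may thus assume that $W=W'$ and that $Y$ is its minimal resolution. If $W$ is smooth, there is nothing to prove.

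Let $n_i$ and $\kappa_i$ be the integers attached to the $i$-th singularity in Lemma \ref{6.1}. Apply Proposition \ref{4.2} with $\gamma=1+\max_i|\kappa_i|$. This blows up $S$ and $Y$ in the same number of points, which is harmless. Now apply Proposition \ref{5.1} with $S=\cW_t$. Put $\lambda=\rho(L)$ and
$$v_i=\tau_\bp^{\ell_{i+1}+\dots+\ell_s}\rho(F_i).$$
By \eqref{eq3.1}, for every $i$ we have
\begin{equation}\label{eq6.1}
(\bp^{\ell_i+\dots+\ell_s},\rho(F_i),\dots,\rho(F_s))\equiv(\bp^{\ell_i},v_i,\dots,\bp^{\ell_s},v_s).
\end{equation}
Comparing \eqref{eq5.1} for $i$ and $i+1$ therefore gives $\Pi(\alpha_i)=\tau_\bp^{\ell_i}\tau_{v_i}$. By Lemma \ref{6.1}, after shifting $F_i$ if necessary, $v_i$ is primitive of rank $n_i$, and
$$\langle v_i,\lambda\rangle=n_i\big(d(L)-d(L_{i,0})\big)-\kappa_i>n_i.$$
We combine \eqref{eq6.1} for $i=1$ with one application of Proposition \ref{3.3} for each singular point. This gives
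$$(\bp^\ell,\rho(F_1),\dots,\rho(F_s),\lambda)\approx(\alpha_1,\dots,\alpha_s,\lambda).$$
By Propositions \ref{2.2}(2) and \ref{5.1}(2), for all large $k'$ we get
$$[(\bp^{k'+\ell},\rho(F_1),\dots,\rho(F_s),\lambda),\cB_t]=[(\bp^{k'},\alpha_1,\dots,\alpha_s,\lambda),\cB_0].$$
By Proposition \ref{2.2}(3), the left hand side contains $D(\Bl_{k'+\ell}S)$ and the right hand side contains $D(\Bl_{k'}Y)$. Since $K_S^2=K_Y^2+\ell$, this is the desired equivalence.
\end{proof}

\section{Smoothings of rational surfaces}\label{7}

We now specialize to the case in which the singular fiber is rational.

\begin{proof}[Proof of Theorem \ref{1.2}]
In Theorem \ref{1.1}, the surface $Y$ is now rational. It has a common iterated blow-up with $\PP^2$. So for large $k'$, the surface $\Bl_{k'}Y$ is deformation equivalent to the blow-up of $\PP^2$ with the same $K^2$. This proves (1), and it also gives the sufficiency in (2). Conversely, $e(D(\Bl_kS))=12-K_S^2+k$ by Noether's formula, and this number is constant in families.

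For $k\geq1$, the intersection form of $\Bl_kS$ is odd, indefinite and unimodular, with signature $(1,9-K_S^2+k)$. If $S$ is simply connected, then Freedman's theorem \cite{Fre82} shows that the homeomorphism type of $\Bl_kS$ and the integer $K_S^2-k$ determine each other.
\end{proof}

For additive invariants, the blow-ups can be removed from the statement.

\begin{corollary}\label{7.1}
Let $I$ be an invariant of smooth and proper categories with values in an abelian group. Suppose that $I$ is additive in semiorthogonal decompositions and constant in families. In the situation of Theorem \ref{1.1}, we have
$$I(D(S))-e(S)\,I(\Perf\CC)=I(D(Y))-e(Y)\,I(\Perf\CC).$$
If $W$ is rational, then both sides are zero.
\end{corollary}

\begin{proof}
Each side is unchanged by blowing up a point, and is constant in families. So the equality follows from Theorem \ref{1.1}. If $Y$ is rational, then $D(Y)$ has a full exceptional collection of length $e(Y)$.
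\end{proof}

In particular, an invariant as in Corollary \ref{7.1} takes the same value on each of the minimal surfaces of general type in \cite{LP07,PPS09a,PPS09b} as on a del Pezzo surface with the same $K^2$.

\end{document}
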